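# Gravity and the Area Law of Classical Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu has asked whether the entropy–area law of black holes can be obtained from classical gravitating matter without any quantum field. Earlier derivations import the Hawking temperature, or assume spherical symmetry together with special matter or a diverging local temperature. We prove the law for an arbitrary fixed fluid and every subextremal Kerr–Newman geometry. The fluid is in thermal equilibrium, at bounded local temperature, inside a horizonless body held up by any matter that obeys the weak energy condition. As the surface of the body approaches the would-be horizon, *the largest entropy of the fluid tends to exactly $\sigma A$*. Here $A$ is the horizon area, and $\sigma$ is independent of mass, spin and charge. For black-body radiation we find $\sigma$ in closed form. The interior must break spherical symmetry even when the exterior is Schwarzschild, since spherical interiors hold only $O(A^{3/4})$. A fixed fraction of $\sigma A$ is still reached under the dominant energy condition, so the familiar $A^{3/4}$ bound on ordinary matter fails even for static equilibrium states.

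## I. INTRODUCTION

*How much entropy can ordinary matter hide behind the exterior field of a black hole?*

Hu [1] proposed that much of black hole thermodynamics belongs to the classical statistical mechanics of long range forces. His main test case was the area law, which he wished to see derived without quantum fields. As evidence he offered Oppenheim's spherical shells [2], and he left it as a challenge to find how far the classical account goes.

We turn this proposal into a theorem. Section II states the assumptions and results. Section III reviews earlier work, bounds the entropy and builds bodies that reach the bound. Section IV draws the consequences for black holes, and Sec. V discusses what remains unexplained. Two calculations are in the Appendix. We set Newton's constant, the speed of light and Boltzmann's constant to one.

### A. What should a classical area law say?

*1. The matter must be fixed in advance.* If the equation of state may be adjusted to the mass, the area law can be put in by hand. We choose one fluid and one highest local temperature, and keep them for all masses.

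*2. The entropy must be a maximum.* A black hole is described by its exterior alone. Its classical counterpart is the largest entropy compatible with that exterior.

*3. The answer must be the area.* For Schwarzschild, $A$ cannot be told apart from $M^2$. The real test is whether one coefficient serves for all masses, spins and charges.

## II. ECONOMY OF ASSUMPTIONS

*The fluid.* In equilibrium the ratio of chemical potential to temperature is constant, and we fix its value. The density $\rho_f\ge0$, the pressure $p_f$ and the entropy density $s\ge0$ are then continuous functions of the local temperature $T\in(0,T_*]$. We assume $w=\rho_f+p_f\ge0$. *Radiation* means $s=bT^3$, $w=bT^4$ and $p_f=\rho_f/3$.

*The body.* Fix a Kerr–Newman metric with $a^2+Q^2<M^2$. Its horizon has radius $r_+$ and area $A=4\pi(r_+^2+a^2)$. A *body of radius* $R>r_+$ consists of the following.

1. A smooth metric on $\mathbb R\times B$, where $B$ is a closed 3-ball. The slices $\{t\}\times B$ are spacelike and $\xi=\partial_t$ is a timelike Killing field.
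2. An isometry from the boundary to the Kerr–Newman tube $r=R$, taking slices to Boyer–Lindquist slices. Outside the tube the spacetime is exactly Kerr–Newman.
3. Fluid on a stationary set with indicator function $\chi$. It has velocity $U=\xi/|\xi|$ and obeys Tolman's law $T|\xi|=\text{const}$. We use this law to define $T$ everywhere in $B$, and require $\chi=0$ where $T>T_*$.

The *support* is the remaining stress-energy, $G_{ab}/8\pi$ minus that of the fluid, together with the Israel shell [3] on the boundary. It includes all walls and struts. We require that it obey the weak energy condition (WEC), and we do not count its entropy. Let $\mathcal S(R)$ be the supremum of the fluid entropy over all bodies of radius $R$.

*The coefficient.* A *column* is a triple $(r,T,\chi)$ of functions on an interval $0\le z\le\ell$. Here $r$, $r'$ and $T$ are smooth and positive, $\chi$ is an indicator function vanishing where $T>T_*$, and

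$$(Tr')'\le-4\pi\chi\,T\,w(T)\,r. \tag{1}$$

Define

$$\sigma=\sup_{\rm columns}\ \frac1{r(\ell)^2}\int_0^\ell\chi\,s(T)\,r^2\,dz\ \in[0,\infty]. \tag{2}$$

This number depends only on the fluid and on $T_*$.

**Theorem 1.** *For every fluid and every subextremal Kerr–Newman exterior,*

$$\lim_{R\downarrow r_+}\mathcal S(R)=\sigma A. \tag{3}$$

*For radiation,*

$$\sigma=c\,T_*\sqrt{\frac b{4\pi}},\qquad c=\frac{x_0}2\Big(1+\frac{10}{9x_0^2}\Big)^{3/5}\approx0.889, \tag{4}$$

*where $x_0\approx1.324$ is the root of $\tan x=3x$ in $(0,\pi/2)$. Any fluid with $s\le bT^3$ and $Ts\le kw$ has $\sigma\le cT_*\sqrt{kb/4\pi}$.*

**Theorem 2.** *Radiation in a static, spherically symmetric body has entropy at most $3(4\pi b)^{1/4}R^{3/2}$, whatever the value of $T_*$.*

**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. For radiation and all sufficiently large $M$, some static body of radius $R=8M/3$ with Schwarzschild exterior has entropy at least $c_0\,\sigma\,4\pi R^2$, and its support obeys the dominant energy condition (DEC).*

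## III. GRAVITY AND THE ENTROPY OF CLASSICAL MATTER

### A. Old physics: shells, stars and monsters

Pretorius, Vollick and Israel [4] obtained $A/4$ for a shell kept at the acceleration temperature of a quantum field. Lemos and Zaslavskii [5] treated nonspherical bodies at the Hawking temperature, and Yokokura [6] used the semiclassical Einstein equation.

Oppenheim [2] needs no quantum field. In his limit all the entropy lies in the outermost spherical shell, whose local temperature diverges. The Euler relation and the first law then give $S\propto M^2$, with an undetermined constant. For a single shell the first law alone allows other functions of $M$ [7].

Spherical bodies with $S\propto M^2$ also exist for special matter with $s\propto T$. Examples are the stiffest stars [8] and the self-similar gases of Riojas and Strassler [9]. Danielsson and Giri [10] recently built rotating shells in thermal equilibrium. These have an anti-de Sitter interior and a non-Kerr exterior, and their classical construction leaves the size of the entropy free.

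For ordinary radiation the accepted answer is much smaller. Sorkin, Wald and Zhang [11] found $S\sim R^{3/2}$ for spherical equilibria, and 't Hooft [12] argued for $S\lesssim A^{3/4}$ in general. The known exceptions, the "monsters" of [11,13], are momentary configurations that collapse.

Area *bounds* on matter entropy have been derived from the focusing of light [14,15] and from the Unruh effect [16]. Our upper bound follows the method of [14,15]. The main new step is to show that its exact constant is reached, by one fixed fluid, behind every subextremal Kerr–Newman exterior.

### B. Features common to all bodies in equilibrium

Write the exterior metric as

$$ds^2=-\frac{\Delta_r\varrho^2}{\Pi}dt^2+\frac{\Pi\sin^2\theta}{\varrho^2}(d\phi-\omega\,dt)^2+\frac{\varrho^2}{\Delta_r}dr^2+\varrho^2d\theta^2, \tag{5}$$

where

$$\Delta_r=r^2-2Mr+a^2+Q^2,\qquad \varrho^2=r^2+a^2\cos^2\theta,$$

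$$\Pi=(r^2+a^2)^2-\Delta_ra^2\sin^2\theta,\qquad \omega=a(r^2+a^2-\Delta_r)/\Pi.$$

Let $A_R$ be the area of the sphere $\Sigma=\{t=0,\ r=R\}$.

**Lemma 1.** $\mathcal S(R)\le\sigma A_R$.

*Proof.* Let $n$ be the future unit normal to $\Sigma$ within the tube, and $\nu$ the outward unit normal to the tube. Since $n\propto\partial_t+\omega\partial_\phi$, the area element of $\Sigma$ does not change along $n$.

Let $H^+$ and $H^-$ be the expansions along $\nu$ just outside and just inside the shell. We have $H^+>0$ because $\partial_r\Pi>0$. The junction condition gives $H^--H^+=8\pi\mathsf S(n,n)\ge0$, where $\mathsf S$ is the surface stress tensor. So the ingoing light rays orthogonal to $\Sigma$ start with negative expansion.

Every orbit of $\xi$ in the body is reached first by one of these rays. Indeed, arrival time is length in Fermat's Finsler metric on $B$ [17], and a shortest path from $\partial B$ to a given point exists by compactness. This path leaves $\partial B$ at once. It lifts to a null geodesic orthogonal to $\Sigma$, with no focal point before its end [18]. The orbits reached at a focal point form a null set, by Sard's theorem.

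Let $k=d/d\lambda$ be the affine tangent to a ray. The product $\xi\cdot k$ is conserved, so by Tolman's law we can normalize $-U\cdot k=T$ along the whole ray. Let $r^2$ be the area element of the congruence, with $r=1$ on $\Sigma$. The Raychaudhuri equation and the energy condition on the support give

$$d^2r/d\lambda^2\le-4\pi\chi\,w\,T^2\,r .$$

With $dz=-T\,d\lambda$ this is (1). Hence $Tr'$ is nonincreasing in $z$. It is positive on $\Sigma$, so it is positive along the ray. Each segment from $\Sigma$ that stops before a focal point is therefore a column.

The entropy flux through such a segment, per unit area of $\Sigma$, is $\int\chi s\,T\,r^2d\lambda=\int\chi s\,r^2dz\le\sigma$. Almost every fluid worldline is counted at least once, so integrating over $\Sigma$ proves the lemma. ∎

### C. An aside: three tools for static spacetimes

For a static metric $-N^2dt^2+g$, the energy density $\rho$ and the stress $P$ are given by

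$$16\pi\rho={\rm Scal}_g,\qquad W\equiv8\pi(\rho g+P)={\rm Ric}_g+\frac{(\Delta N)\,g-\nabla^2N}{N}. \tag{6}$$

The *strict* WEC means $\rho>0$ and $W>0$. The *strict* DEC means $\rho>|p_i|$ for all principal pressures. Each defines an open convex cone of tensors. For $g=dz^2+r^2d\Omega^2$ and $N=N(z)$,

$$8\pi\rho=\frac{1-r'^2}{r^2}-\frac{2r''}r,\qquad 8\pi(\rho+p_r)=\frac2r\Big(\frac{N'r'}N-r''\Big),\qquad 8\pi p_t=\frac{N''}N+\frac{r''}r+\frac{N'r'}{Nr}. \tag{7}$$

Suppose two static regions meet on a closed surface with the same induced metric $\gamma$ and the same $N$. Let $h^\mp$ be its second fundamental forms on the inner and outer sides, taken along the outward normal $\nu$. Put

$$D=h^--h^+,\qquad j=\nu(\log N^+)-\nu(\log N^-).$$

The shell between the regions has density ${\rm tr}D/8\pi$ and stress $[(j-{\rm tr}D)\gamma+D]/8\pi$ [3]. In terms of the eigenvalues $D_i$, its strict energy conditions are

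$$\text{WEC: }\ {\rm tr}D>0,\ \ j+D_i>0;\qquad\quad\text{DEC: }\ |j-D_i|<{\rm tr}D. \tag{8}$$

The first tool adapts Miao's smoothing of corners [19].

**Lemma 2 (smoothing).** *Suppose both sides and the shell obey the strict WEC, or all three obey the strict DEC. Then the metric can be smoothed, in an arbitrarily thin neighborhood of the surface, so that the same strict condition holds.*

*Proof.* Use Gaussian coordinates $g=dz^2+\gamma_z$. Convolve $N$ and $\gamma_z$ in $z$ with $\varphi_\eta(z)=\varphi(z/\eta)/\eta$, where the mollifier $\varphi$ is positive exactly on $(-1,1)$. Join the result to the old metric with a fixed cutoff. On $|z|\ge\eta$ the change tends to zero in $C^2$.

On $|z|\le\eta$ only the second $z$-derivatives can be large, and they enter the Einstein tensor linearly. The stress tensor there is

$$\varphi_\eta(z)\,[\mathsf S+O(\eta)]+E_\eta ,$$

with $E_\eta$ bounded. The shell tensor $\mathsf S$, with zero normal stress, lies in the open cone. So the sum lies in the cone wherever $\varphi_\eta\ge C$, for a fixed large $C$.

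Where $\varphi_\eta<C$, we have $|z|/\eta\to1$ uniformly. Almost all the weight of the mollifier then lies on one side, and $E_\eta$ is within $o(1)$ of that side's stress tensor. Both terms now lie in the closed cone and $E_\eta$ in its interior, so their sum is in the open cone. ∎

**Lemma 3 (steep redshift).** *Let $F$ be a function on a compact Riemannian manifold. Suppose $((\Delta F)g-\nabla^2F)(X,X)>0$ for all $X\ne0$ with $X\wedge\nabla F=0$. Then for any smooth $N_0>0$, the lapse $N=N_0e^{\lambda F}$ gives $W>0$ for all large $\lambda$.*

*Proof.* Let $W_0$ correspond to $N_0$. By (6),

$$W(X,X)=W_0(X,X)+\lambda\Big[((\Delta F)g-\nabla^2F)(X,X)+2\langle X\wedge\nabla F,\,X\wedge\nabla\log N_0\rangle\Big]+\lambda^2|X\wedge\nabla F|^2 .$$

The bracket is positive wherever the last term vanishes. Compactness of the unit tangent bundle finishes the proof. ∎

Where $\nabla F\ne0$, the hypothesis just says that the level sets of $F$ have mean curvature $H>0$.

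The third tool is the collar of Mantoulidis and Schoen [20], which is explicit in our case. We write $K$ for Gauss curvature.

**Lemma 4 (collars).** *There are metrics $g=L^2u_\tau^2d\tau^2+\gamma_\tau$ on $[0,1]\times S^2$ which, for large $L$, have ${\rm Scal}>0$ and leaves with $0<H=O(1/L)$. They join*

*(i) any axisymmetric sphere with $K>0$ to any other of larger area, with $u=1$;*

*(ii) any round sphere of area less than $A$ to the Kerr–Newman horizon, with $u_0=1$ and $u_1=\varrho(r_+,\theta)/\sqrt{r_+^2+a^2}$.*

*Proof.* We have $H={\rm tr}\,\dot\gamma/(2Lu)$ and ${\rm Scal}=2(K-\Delta u/u)+O(L^{-2})$. So we need a path with growing area element and $K-\Delta u/u>0$.

An axisymmetric metric of area $4\pi\alpha$ can be written as $\alpha(d\zeta^2/Y+Y\,d\phi^2)$ on $|\zeta|\le1$. Here $Y(\pm1)=0$, $Y'(\pm1)=\mp2$ and $K=-Y''/2\alpha$. For (i), interpolate $\alpha$ and $Y$ linearly.

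For (ii), let $u^2=1-\beta(1-\zeta^2)$ and $Y=(1-\zeta^2)/u^2$. This is round for $\beta=0$. It is the horizon metric for $\alpha=r_+^2+a^2$ and $\beta=a^2/\alpha<1/2$. Using $\Delta u=(Yu')'/\alpha$, one finds

$$\alpha u^6\,(K-\Delta u/u)=(1-\beta)^2-\beta^2\zeta^2\ \ge\ 1-2\beta>0 .$$

So we may interpolate $\alpha$ and $\beta$ linearly. ∎

### D. New physics: area is the additive variable

A *cell* is a static ball with $N=1/T$ that contains fluid and a support obeying the WEC. Its boundary is a round sphere with constant $N$ and $H>0$. Near the boundary there is no fluid and the WEC is strict.

We first show that small cells reach the coefficient $\sigma$.

**Lemma 5.** *Let $\sigma'<\sigma$. For every sufficiently small $A_1$ there is a cell with boundary area $A_1$ and entropy greater than $\sigma'A_1$.*

*Proof.* Take a column whose ratio in (2) exceeds $\sigma'$. With $q=Tr'/r$, inequality (1) reads

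$$q'+q^2/T\le-4\pi\chi Tw .$$

Replace $q$ by $q+\delta e^{-\Lambda z}$, with $\Lambda$ large and then $\delta$ small. This makes (1) strict. Also remove the fluid near both ends. Both changes can be so small that the ratio stays above $\sigma'$.

Now consider the metric

$$ds^2=-T^{-2}dt^2+dz^2+\varepsilon^2r^2d\Omega^2 .$$

By (7), $8\pi(\rho+p_r)=-2(Tr')'/(Tr)>8\pi\chi w$. Also $8\pi\rho=(\varepsilon r)^{-2}+O(1)$ and $p_t=O(1)$. So the support obeys the strict WEC for small $\varepsilon$. To leading order it is a cloud of radial strings [21].

Close the inner end with a geodesic ball of angular radius $\pi/4$ in a round 3-sphere, with constant $N$. This cap obeys the strict WEC. At the junction $D_i$ is positive and of order $1/\varepsilon$, while $j=O(1)$. Hence Lemma 2 applies.

The boundary area is $4\pi\varepsilon^2r(\ell)^2$ and the entropy is $4\pi\varepsilon^2\int\chi s\,r^2dz$. ∎

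A large body must contain many cells. They have to be joined without creating extra area, since extra area would lower the entropy per unit area. We use a hypersurface of $\mathbb R^4$, in the spirit of the Gromov–Lawson tubes [22].

**Lemma 6 (the trunk).** *Let $n\ge2$ and $A_1+\dots+A_n<A$. There is a manifold $\mathcal P$ with ${\rm Scal}>0$ and a function $z:\mathcal P\to[0,Z]$ with these properties.*

1. *The level $z=0$ is regular. It consists of $n$ axisymmetric spheres with $K>0$ and $H=0$, the $i$-th of area greater than $A_i$.*
2. *The level $z=Z$ is regular. It is one axisymmetric sphere with $K>0$ and area less than $A$.*
3. *For small $\eta>0$, the part $z\ge\eta$ is a ball with $n$ balls removed, and $F=z$ satisfies the hypothesis of Lemma 3 on it.*

*Proof.* Put $x_0=0$ and $x_i=x_{i-1}+\Lambda A_i$, with $\Lambda$ large. Define

$$V(x,z)=\frac4{x^2}+\frac4{(x_n-x)^2}+\sum_{i=1}^{n-1}\frac4{d_i^2},\qquad d_i^2=(x-x_i)^2+z^2 .$$

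With $y\in\mathbb R^2$, let $\mathcal P$ be the hypersurface

$$\Phi\equiv|y|^2+V(x,z)=1,\qquad 0<x<x_n,\quad0\le z\le Z .$$

*The end levels.* The function $V(\cdot,0)$ is strictly convex on each interval $(x_{i-1},x_i)$. It is at most $4(n+1)/\Lambda$ at distance $\ge\sqrt\Lambda$ from all the $x_i$. So $z=0$ is a regular level made of $n$ convex surfaces of revolution with $K>0$. The $i$-th encloses a cylinder of radius $1-o(1)$ and length $\Lambda A_i-2\sqrt\Lambda$. Its area is therefore at least $2\pi\Lambda A_i(1-o(1))$.

For large $Z$ we have $V_{xx}(\cdot,Z)>0$ on $(0,x_n)$. Indeed, the first two terms contribute a positive lower bound, and each of the others contributes at least $-8/Z^4$. So $z=Z$ is a single convex surface with $K>0$. It lies in a cylinder of radius $1$ and length $x_n$, so its area is at most $2\pi\Lambda\sum A_i+2\pi$. For large $\Lambda$, one overall rescaling gives the stated inequalities on the areas.

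*Topology.* For $z>0$ we have $V_z<0$. So $\mathcal P$ is smooth, and its part $z\ge\eta$ is a graph over the region of $\mathbb R^3$ between the levels $\eta$ and $Z$. For small $\eta$ this is a ball with $n$ balls removed.

*Curvature.* The Hessian of $4/d_i^2$ has eigenvalues $24/d_i^4$ and $-8/d_i^4$. Put $\Gamma=\sum8/d_i^4$. Since $\sum4/d_i^2\le1$ on $\mathcal P$, we have $\Gamma\le1/2$ there. The Hessian of $V$ is at least $-\Gamma$ and has trace greater than $2\Gamma$.

Let $m\in[0,\Gamma]$ be the negative part of its lower eigenvalue. Its upper eigenvalue then exceeds $3m$. So do the two remaining eigenvalues of ${\rm Hess}\,\Phi$, which equal $2$. By interlacing, the restriction of ${\rm Hess}\,\Phi$ to the tangent space of $\mathcal P$ has eigenvalues

$$\mu_1\ge-m,\qquad\mu_3\ge\mu_2>3m .$$

The second fundamental form is $\mathcal B={\rm Hess}\,\Phi/|\nabla\Phi|$. The Gauss equation gives

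$$\tfrac12|\nabla\Phi|^2\,{\rm Scal}=\mu_2\mu_3+\mu_1(\mu_2+\mu_3)>0 .$$

Finally, $\nabla^2z=-n_z\mathcal B$, where $n_z=V_z/|\nabla\Phi|$. Therefore

$$(\Delta z)g-\nabla^2z=-n_z\,[({\rm tr}\,\mathcal B)g-\mathcal B].$$

This vanishes at $z=0$, which gives $H=0$ there. It is positive definite for $z>0$, because $\mu_1+\mu_2>0$. ∎

**Proposition 7 (merging).** *Take $n\ge2$ cells whose boundary areas satisfy $A_1+\dots+A_n<A$. For all $R$ close enough to $r_+$, there is a body of radius $R$ that contains the fluid regions of all these cells unchanged.*

*Proof.* There are three steps.

*Step 1: space.* Attach to the $i$-th cell a collar of type (i) that ends on the $i$-th component of the level $z=0$ of the trunk. Take it so long that its mean curvature at the junction is below that of the cell.

As $\eta\to0$, the level $z=\eta$ converges smoothly to the level $z=0$, and its mean curvature tends to zero. So for small $\eta$ we can perturb the outer ends of the collars to fit the level $z=\eta$. The collars keep ${\rm Scal}>0$ and $H>0$, and $H$ drops across these new junctions. Attach $\mathcal P\cap\{z\ge\eta\}$.

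At $z=Z$ attach a collar of type (i) ending on a round sphere of area less than $A$. Then attach one of type (ii). Take each long enough for $H$ to drop at its inner end. The result is a ball with ${\rm Scal}>0$ on all the added pieces and ${\rm tr}D>0$ at every junction.

*Step 2: time.* On each added piece put $N=Cu\,e^{\lambda F}$. Here $F=\tau$ on the collars, while $F=z$ and $u=1$ on the trunk. Working outward, choose $C$ to make $N$ continuous. Choose $\lambda$ so large that Lemma 3 applies and $j+D_i>0$ at the inner junctions of the piece. On the first $n$ collars, choose the exponents so that the outer values of $N$ agree. Then smooth all junctions by Lemma 2.

We now have a smooth static ball. Tolman's law $TN=1$ holds throughout the fluid. The boundary has $H>0$ and induced metric

$$-C^2u_1^2\,dt^2+\gamma_{\rm horizon} \tag{9}$$

for some constant $C$.

*Step 3: the surface.* Put $\epsilon^2=\Delta_r(R)$ and $\alpha=r_+^2+a^2$. Since the horizon is nondegenerate, $R-r_+=O(\epsilon^2)$, and so $\omega-a/\alpha=O(\epsilon^2)$ on the tube. In (5), change coordinates by

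$$t_{\rm old}=C\sqrt\alpha\,t/\epsilon,\qquad\phi_{\rm old}=\phi+(a/\alpha)\,t_{\rm old}.$$

The metric induced on $r=R$ then converges in $C^\infty$ to (9) as $\epsilon\to0$. Add the difference, multiplied by a fixed cutoff, to the interior metric near its boundary. The induced metrics now agree exactly. For small $\epsilon$ the perturbation preserves the strict WEC there, leaves $\partial_t$ timelike and the slices spacelike, and does not touch the fluid.

The extrinsic curvature on the inner side converges as $\epsilon\to0$. On the outer side $\nu=(\epsilon/\varrho)\partial_r$. In an orthonormal frame $(n,e_1,e_2)$ of the tube, (5) gives

$$\mathcal K(n,n)=-\frac{r_+-M}{\varrho\,\epsilon}+O(\epsilon),\qquad\mathcal K(n,e_i)=O(1),\qquad\mathcal K(e_i,e_j)=O(\epsilon).$$

The junction conditions therefore give

$$8\pi\mathsf S(n,n)=H+o(1),\qquad\mathsf S(n,e_i)=O(1),\qquad8\pi\mathsf S(e_i,e_j)=\frac{r_+-M}{\varrho\,\epsilon}\,\delta_{ij}+O(1).$$

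For small $\epsilon$ this quadratic form is positive definite. So the shell obeys the WEC. ∎

## IV. BLACK HOLE THERMODYNAMICS FROM THE CLASSICAL MATTER VIEWPOINT

### A. Which black hole laws does the fluid reproduce?

*Proof of Theorem 1.* Since $A_R\to A$, Lemma 1 gives $\limsup\mathcal S(R)\le\sigma A$.

Conversely, take $\sigma'<\sigma$ and $A'<A$. For large $n$, Lemma 5 gives $n$ cells, each of area $A'/n$ and entropy greater than $\sigma'A'/n$. Proposition 7 places them in one body, for every $R$ close to $r_+$. Hence $\liminf\mathcal S(R)\ge\sigma'A'$, which proves (3). The statements about the value of $\sigma$ are proved in part 1 of the Appendix. ∎

Suppose $0<\sigma<\infty$, and write $S=\sigma A$ for the limiting entropy. The Kerr–Newman mass formula [23] gives the *first law*

$$dM=\Theta\,dS+\Omega_H\,dJ+\Phi_H\,dQ,\qquad\Theta=\frac{\kappa_H}{8\pi\sigma},$$

where $\kappa_H$, $\Omega_H$ and $\Phi_H$ are the surface gravity, angular velocity and potential of the horizon. For Schwarzschild the heat capacity is *negative*: $dM/d\Theta=-2S$.

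The *second law* for mergers also takes a classical form. Consider two of our nearly maximal bodies, with horizon areas $A^{(1)}$ and $A^{(2)}$. If $A\ge A^{(1)}+A^{(2)}$, Proposition 7 fits all their cells behind one exterior of horizon area $A$. If $A<A^{(1)}+A^{(2)}$ and the two bodies are close enough to maximal, Lemma 1 shows that their entropy cannot fit in the black hole limit. So Hawking's area inequality [18] is exactly the condition that the contents can be combined without losing entropy. This compares equilibrium states and does not describe a dynamical merger.

### B. Could a spherical interior do the same?

For radiation it could not.

*Proof of Theorem 2.* Write $g=dz^2+r^2d\Omega^2$. By (7), inequality (1) holds for the area radius $r$. As in Lemma 1, $r'>0$.

The mass function $m=r(1-r'^2)/2$ vanishes at the center and satisfies $m'=4\pi\rho r^2r'\ge0$. Hence $r'\le1$. The function $v=Tr'$ is therefore nonincreasing, with $0<v\le T$.

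Fix any $T_1>0$. Where $T>T_1$, inequality (1) and $w=Ts$ give

$$4\pi\chi s\,r^2\le-\frac{R\,v'}{T^2}\le-\frac{R\,v'}{\max(T_1,v)^2}.$$

So the fluid hotter than $T_1$ has entropy at most $R\int_0^\infty dv/\max(T_1,v)^2=2R/T_1$.

Now count that hot fluid as support, and apply Lemma 1 and (4) with $T_*=T_1$. The remaining fluid has entropy at most $cT_1R^2\sqrt{4\pi b}$. Minimizing the sum over $T_1$ gives $2\sqrt{2c}\,(4\pi b)^{1/4}R^{3/2}$, and $2\sqrt{2c}<3$. ∎

The scaling found in [11] thus survives every spherical support. Theorem 1 shows that it is a consequence of the symmetry.

### C. Are the large stresses responsible?

The surface pressure in Proposition 7 diverges as $R\to r_+$, as it does in [2,4]. The steep redshifts of Lemma 3 also need not respect the DEC. Theorem 3 shows that area scaling needs neither feature. In part 2 of the Appendix we fill a long, thin core with radiation, deform its boundary slowly into a sphere, and open that sphere onto Schwarzschild. The DEC holds throughout, and the entropy is still proportional to $R^2$.

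## V. DISCUSSIONS

*a) Equilibrium cannot be dropped.* Ref. [1] emphasizes nonequilibrium, but the area law found here depends on Tolman's law. Consider the tube $r=\varepsilon e^{z/L}$, $N=e^{\lambda z}$, $0\le z\le L$. By (7),

$$8\pi\rho=r^{-2}-3L^{-2},\qquad 8\pi(\rho+p_r)=2\lambda/L-2/L^2,\qquad p_t>0 .$$

Fix a small $\varepsilon$. For any $L\ge1$ and large $\lambda$, the tube can hold insulated fluid at the uniform local temperature $T_*$, with a support that obeys the WEC. Cap it as in Lemma 5 and enclose it, with an empty cell, as in Proposition 7. The volume grows with $L$ while the boundary area stays fixed. If $s(T_*)>0$, stationary bodies out of thermal equilibrium therefore have unbounded entropy behind every one of our exteriors.

*b) What remains quantum.* Classical physics gives proportionality to $A$ with one coefficient for all $M$, $J$ and $Q$. It does not select the value $1/4\hbar$. For radiation with $g_*$ polarization states, $b=2\pi^2g_*/45\hbar^3$, and (4) reaches $1/4\hbar$ at $T_*\approx1.5\,T_{\rm Planck}/\sqrt{g_*}$. Also, $\Theta$ is the derivative of the mass with respect to the maximal entropy. It is not the redshifted temperature of the fluid, which tends to zero in our construction.

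*c) What is assumed of the support.* We impose energy conditions on it, but no equation of state. For $Q\ne0$ we match only the metric, and any interior electromagnetic field counts as support. We make no claim that these bodies are stable or that they form in nature.

*d) Open questions.* Theorem 3 gives the right scaling under the DEC, but we have not found the exact coefficient in that case. Step 3 of Proposition 7 uses $r_+>M$, so extremal exteriors need a different argument.

## APPENDIX: TWO EXPLICIT CALCULATIONS

### 1. The coefficient for radiation

Choose units with $T_*=1$ and $4\pi w(T_*)=1$. With $q=Tr'/r$, inequality (1) becomes

$$q'\le-(\chi T^6+q^2)/T .$$

We must show that the supremum of $r(\ell)^{-2}\int\chi T^3r^2dz$ is $c$. Restoring units then gives $\sigma=c\,s(T_*)/\sqrt{4\pi w(T_*)}$, which is (4).

We exhibit a $C^1$ function $f(q)>0$ with $\psi=-f'>0$, $f(0^+)=c$, $f(\infty)=0$ and

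$$\psi q^2+2qf=\max_{0\le T\le1}\,(T^4-\psi T^6). \tag{10}$$

For $q=\cot x$ with $0<x\le x_0$, take

$$f=\frac{x-\sin x\cos x}{2\sin^2x},\qquad\text{so that}\quad\psi=1-x\cot x\le\tfrac23 .$$

The maximum in (10) is at $T=1$, and both sides equal $1-\psi$.

For smaller $q$, use a parameter $0<v\le v_0=1/(9x_0^2)$, and put

$$\hat T=6c\,v^{1/2}(1+10v)^{-3/5},\qquad q=v^{1/2}\hat T^3,\qquad f=c\,(1-2v)(1+10v)^{-3/5}.$$

Here $\hat T$ increases with $v$, and $\hat T(v_0)=1$ by the definition of $c$. Differentiation gives

$$\frac{df}{dv}=-\frac{8c(1+v)}{(1+10v)^{8/5}},\qquad\frac{dq}{dv}=\frac{2q(1+v)}{v(1+10v)},\qquad\psi=\frac2{3\hat T^2}.$$

The maximum in (10) is at $T=\hat T$, and both sides equal $\hat T^4/3$. The two branches meet at $q=1/(3x_0)$ with $\psi=2/3$. By (10) they also agree in $f$.

Along any column, (10) gives

$$(r^2f(q))'\ \ge\ \frac{r^2}T\big[2qf+\psi(q^2+\chi T^6)\big]\ \ge\ \chi T^3r^2 . \tag{11}$$

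Integrating shows that the ratio in (2) is at most $c$.

Both inequalities in (11) become equalities if $\chi=1$, equality holds in (1), and $T$ is the maximizer in (10). Follow this solution from a large value $q_1$ down to a small value $q_2$. The ratio is at least $f(q_2)-f(q_1)$, which tends to $c$. Smoothing the continuous function $T(q)$ changes the ratio arbitrarily little. This proves (4).

Finally, (11) is linear in $\chi$, so it also holds for $0\le\chi\le1$. A column for a fluid with $s\le bT^3$ and $Ts\le kw$ is such a fractional column for $s=bT^3$ and $w=bT^4/k$, with filling fraction $\chi s/(bT^3)$. This gives the last claim of Theorem 1. ∎

### 2. Proof of Theorem 3

Choose the unit of length so that $8\pi w(T_*)=1/3$. Then $\sigma$ is an absolute constant times $s(T_*)$.

*The core.* For $0<\varepsilon\le1$, take the following part of an ellipsoid in $\mathbb R^4$:

$$|y|^2+\varepsilon x^2+z^2=1,\qquad z\le-\tfrac12,\qquad N=3+z .$$

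Put $d^2=|y|^2+\varepsilon^2x^2+z^2\le1$ and $k=|z|/N\in[\frac15,\frac12]$. The principal curvatures are $1/d$, $1/d$ and $e/d$, with $0<e\le1$. Also $\nabla^2N/N=(k/d)\mathcal B$. By (6),

$$8\pi d^2(\rho+p_i)=2(e+k)\quad\text{or}\quad(1+e)(1+k),$$

$$8\pi d^2(\rho-p_i)=2(1+e-k)\quad\text{or}\quad2e+(1+e)(1-k).$$

So $8\pi(\rho\pm p_i)\ge2/5$.

Fill the region $z\le-3/4$ with radiation at $T=2T_*/N\in[\frac89T_*,T_*]$. Since $8\pi(\rho_f\pm p_f)\le1/3$, the support obeys the DEC. The filled region projects onto the solid ellipsoid $|y|^2+\varepsilon x^2\le7/16$. Its entropy is therefore at least a constant times $s(T_*)\varepsilon^{-1/2}$.

The boundary $z=-1/2$ has $K>0$ and area comparable to $\varepsilon^{-1/2}$. Its second fundamental form is $h=|n_z|h_0>0$, where $n_z$ is the vertical component of the ellipsoid's unit normal and $h_0$ is the form of the boundary in $\mathbb R^3$. We have ${\rm tr}\,h_0\ge1$ and $\nu(\log N)=\frac25\sqrt{1-n_z^2}$.

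*The collar.* Attach a collar of type (i), of length $L$, ending on a round sphere of twice the area, with radius $r_1$. Let $z$ now denote distance along the collar. Take $N=N(z)$ and put $\kappa=N'/N$. Let $K_0>0$ be the least Gauss curvature of the leaves.

Start with $\kappa=2/5$ and follow $\kappa'=-\kappa^2$ until $\kappa^2<K_0/2$. Then keep $\kappa$ constant. On a final stretch, of length independent of $L$, raise $\kappa$ to $0.95/r_1$ while keeping $0\le\kappa'+\kappa^2\le0.95/r_1^2$. Make the transitions smooth.

For large $L$, the quantity $K-|\kappa'+\kappa^2|$ has a positive lower bound independent of $L$. With $i,j$ tangent to the leaves, (6) gives

$$8\pi\rho=K+O(L^{-2}),\qquad W_{ij}=(K+\kappa'+\kappa^2)\gamma_{ij}+O(L^{-1}),$$

$$W_{zi}=O(L^{-1}),\qquad W_{zz}=\kappa H+O(L^{-2}).$$

Since $\kappa H\ge{\rm const}/L$, we have $0<W<16\pi\rho\,g$ for large $L$. This is the strict DEC.

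At the junction with the core, $D=h+O(L^{-1})$ and $0<j\le\frac25|n_z|<{\rm tr}\,h$. So the DEC in (8) holds there.

*The opening.* Take $r_0$ slightly below $r_1$, and put $m=0.95\,r_1/r_0\in(0.9,1)$. For $r_1\le r\le R=4r_0$, use the spherical metric with

$$r'=0.9\,(1-x),\qquad N'/N=mx/r,\qquad x=r_0/r .$$

Put $I=0.9(m-0.9)\,x(1-x)\in(0,0.0225)$. Then (7) gives

$$8\pi r^2\rho=0.19+0.81x^2,\qquad8\pi r^2(\rho+p_r)=2I,\qquad8\pi r^2p_t=m^2x^2-I .$$

The strict DEC follows. At $r=r_1$ we have $j=0$. There $D$ is a positive multiple of $\gamma$ if $r_0$ is close enough to $r_1$, so (8) holds. Smooth both internal junctions by Lemma 2.

At $r=R$ attach Schwarzschild with $M=3R/8$, which has $r'=1/2$ and $N'/N=3/(4R)$. Then $D_i=0.175/R$ and $j=(3-m)/(4R)\in(0.5/R,\,0.525/R)$. So the outer shell obeys the DEC.

Since $R^2$ is comparable to $\varepsilon^{-1/2}$, the entropy is at least a constant times $\sigma R^2$. To obtain any given large $R$, build a body that is larger by at most a fixed factor and shrink it. Shrinking adds a positive multiple of the total stress tensor to the support, which preserves the DEC. It lowers the entropy by at most a fixed factor. ∎

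## References

[1] B. L. Hu, "Gravity and Nonequilibrium Thermodynamics of Classical Matter," arXiv:1010.5837.

[2] J. Oppenheim, Phys. Rev. D 65, 024020, arXiv:gr-qc/0105101.

[3] W. Israel, Nuovo Cimento B 44, 1 (1966).

[4] F. Pretorius, D. Vollick and W. Israel, Phys. Rev. D 57, 6311 (1998).

[5] J. P. S. Lemos and O. B. Zaslavskii, "Entropy of quasiblack holes," arXiv:0904.1741.

[6] Y. Yokokura, "Self-Gravity and Bekenstein-Hawking Entropy," arXiv:2207.14274.

[7] E. A. Martinez, "Fundamental thermodynamical equation of a self-gravitating system," arXiv:gr-qc/9601037.

[8] T. Banks, W. Fischler, A. Kashani-Poor, R. McNees and S. Paban, Class. Quantum Grav. 19, 4717 (2002).

[9] M. Riojas and M. J. Strassler, arXiv:2606.30797; M. Riojas, arXiv:2606.30798.

[10] U. Danielsson and S. Giri, arXiv:2612.06195.

[11] R. D. Sorkin, R. M. Wald and Z. J. Zhang, Gen. Rel. Grav. 13, 1127 (1981).

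[12] G. 't Hooft, arXiv:gr-qc/9310026.

[13] S. D. H. Hsu and D. Reeb, arXiv:0706.3239 and arXiv:0908.1265.

[14] R. Bousso, JHEP 07 (1999) 004.

[15] É. É. Flanagan, D. Marolf and R. M. Wald, Phys. Rev. D 62, 084035 (2000).

[16] G. Abreu and M. Visser, arXiv:1005.1132 and arXiv:1012.2867.

[17] E. Caponio, M. A. Javaloyes and A. Masiello, Math. Ann. 351, 365 (2011).

[18] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Secs. 4.5 and 9.2.

[19] P. Miao, Adv. Theor. Math. Phys. 6, 1163 (2002).

[20] C. Mantoulidis and R. Schoen, "On the Bartnik mass of apparent horizons," arXiv:1412.0382.

[21] P. S. Letelier, Phys. Rev. D 20, 1294 (1979).

[22] M. Gromov and H. B. Lawson, Ann. Math. 111, 423 (1980).

[23] L. Smarr, Phys. Rev. Lett. 30, 71 (1973).
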